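\documentclass[global]{svjour}

\usepackage{latexsym}
\usepackage{amsmath}

\newcommand{\He}{$^4$He$^*$}

\journalname{}

\begin{document}

\title{Scheme for reaching Bose-Einstein condensation of metastable helium with a single beam of 0.1~W}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Reaching BEC of \He~with a single beam of 0.1~W}

\institute{}

\maketitle

\begin{abstract}
We show theoretically that a single laser beam of 0.1~W can bring metastable triplet helium to the onset of Bose-Einstein condensation (BEC), a step for which experiments with optical and hybrid traps have used between 2.8~W and 26~W. The scheme combines RF-induced evaporation in a strongly compressed quadrupole trap with reversible loading of a tightly focused beam, at more than four times the levitation gradient. We derive the coefficient of the Majorana loss rate, $\chi=9/16\pi=0.179$, which agrees with the measured value of $0.17(2)$. With it we solve the evaporation in closed form and bound the entropy produced during loading. In the standard quasi-equilibrium model, and starting from a laser-cooled sample that has already been demonstrated, the onset is reached within 1.7~s with at least $2.5\times10^5$ atoms bound in the beam. This is a model prediction and has not been tested experimentally.
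\end{abstract}

\section{Introduction}\label{Introduction}

The laser power needed to condense a gas in an optical dipole trap (ODT) is usually set by the loading stage, when the cloud is still large and hot. The hybrid trap (HT) of Ref.~\cite{lin2009} reduces this demand to a few Watts. The atoms are first cooled in a quadrupole magnetic trap (QMT) and then handed over to one beam that passes just below the field zero. The more cooling is done in the QMT, the less is asked of the beam.

For metastable triplet helium (\He) the QMT is regarded as a poor place to cool, because the rate of Majorana spin-flips is inversely proportional to the mass \cite{petrich1995,dubessy2012}. Flores \textit{et al.}~\cite{flores2015} nevertheless reached the onset of Bose-Einstein condensation (BEC) with $2\times10^5$ atoms, using a single beam of 2.8~W and a gradient just below the levitation value. Crossed beams have given $2\times10^6$ atoms at the onset with 26~W, loaded from a QMT \cite{bouton2015}, and $3\times10^6$ atoms with 7~W, loaded from a Ioffe-type trap \cite{abbas2021}. Large condensates can be made without trapping light in a cloverleaf trap \cite{tychkov2006}, at the price of a more elaborate set of coils. As far as we know, 2.8~W is still the lowest power with which \He~has been cooled through the transition in an optical or hybrid trap.

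Here we show that, within the usual kinetic model, 0.1~W is enough to reach the onset with more atoms in the beam than in Ref.~\cite{flores2015}. The evaporation is carried much further in the QMT, and the beam serves only as a shallow dimple in a reservoir that remains magnetically trapped. Condensation by reversible deformation of a trap goes back to Refs.~\cite{pinkse1997,stamperkurn1998}, and weak dimple beams have been used inside optical reservoirs \cite{stellmer2013}. The closest theoretical works are Ref.~\cite{comparat2006}, which treats a high-power crossed dimple loaded from a QMT, and Ref.~\cite{lin2009}, which analyzes the transfer at constant entropy. Our evaporation model is that of Ref.~\cite{luiten1996}, with spin-flips added as in Ref.~\cite{dubessy2012}. What we add is the value of the Majorana coefficient, which in these works is taken from measurements, an explicit relation between power and atom number, and a cooling sequence for \He~whose outcome can be bounded by hand. We report no experiment and no simulation.

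Sect.~\ref{HT} derives the properties of the HT above the levitation gradient, including the Majorana rate. Sect.~\ref{model} specifies the model and the cooling sequence. Sect.~\ref{results} follows the gas through this sequence up to the onset of BEC and then examines the assumptions. Our conclusions are in Sect.~\ref{conclusions}.

\section{Single beam hybrid trap above the levitation gradient}\label{HT}

We take the coil axis along $x$, the beam along $y$ and the $z$-axis pointing upwards. The focus lies a distance $z_0$ below the field zero. The potential is
\begin{align}
U&=U_Q-U_0\frac{w_0^2}{w(y)^2}\exp\left[-\frac{2\rho^2}{w(y)^2}\right],\\
U_Q&=\mu B'\sqrt{4x^2+y^2+z^2}+mgz,
\end{align}
with $\rho^2=x^2+(z+z_0)^2$, $w(y)^2=w_0^2(1+y^2/y_R^2)$ and $y_R=\pi w_0^2/\lambda$. Here $B'$ is the gradient along a weak axis, $m$ is the mass and $\mu=2\mu_B$. A beam of power $P$ has a depth $U_0=2PC/(\pi w_0^2)$, where $C=1.88\times10^{-36}$~J/(W\,m$^{-2}$) at $\lambda=1557$~nm \cite{flores2015}. We require that $B'$ exceeds the levitation gradient $B'_{\rm lev}=mg/\mu=0.35$~G/cm, so that $U_Q\geq0$, and define
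\begin{equation}
\ell=\frac{k_BT}{\mu B'},\qquad \epsilon=\frac{B'_{\rm lev}}{B'},\qquad u=\frac{U_0}{k_BT},\qquad h=(1-\epsilon)\frac{z_0}{\ell}.
\end{equation}
The value of $U_Q$ at the focus is $hk_BT$. We use beams with $w_0\ll\ell$ and $z_0>3w_0$. The light shift at the field zero is then negligible, and inside the beam $U_Q$ can be replaced by its value on the beam axis.

Let $-qk_BT$ be the chemical potential and $\Lambda=\sqrt{2\pi\hbar^2/mk_BT}$ the de Broglie wavelength. The density is $n=\Lambda^{-3}g_{3/2}(\varphi)$, where $\varphi=\exp(-q-U/k_BT)$ and $g_p(\varphi)=\sum_{j\geq1}\varphi^j/j^p$. At the focus $\varphi_0=e^{u-u_c}$ with $u_c=q+h$, so BEC sets in at $u=u_c$. We call the gas that would be present at the same $T$ and $q$ without light the reservoir, with fugacity $\varphi_Q$ and density $n_Q$. Its peak phase-space density $D=e^{-q}$ will stay below 0.04, so it is classical. Its atom number and entropy (in units of $k_B$) are
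\begin{equation}\label{reservoir}
N_Q=\frac{4\pi\ell^3e^{-q}}{(1-\epsilon^2)^2\Lambda^3},\qquad S_Q=\left(q+\frac{11}{2}\right)N_Q .
\end{equation}

We first calculate the Majorana loss. Spin-flips occur within about $\sqrt{\ell\Lambda}\ll\ell$ of the zero, where the atoms move on straight lines. The field then changes at a constant rate $\dot B$, with $\dot B^2=B'^2(4v_x^2+v_y^2+v_z^2)$, and has a constant component $B_\perp$ perpendicular to this change. By Majorana's formula \cite{majorana1932}, a spin-1 atom leaves the trapped state with probability $2p-p^2$, where $p=\exp(-\pi\mu B_\perp^2/2\hbar\dot B)$. Integration over the plane of $\vec B_\perp$ gives
\begin{equation}
\int(2p-p^2)\,{\rm d}^2B_\perp=\frac{3\hbar\dot B}{\mu}.
\end{equation}
In the space of field vectors the atoms have density $n(0)/2B'^3$ and speed $\dot B$. Using $\langle\dot B^2\rangle=6B'^2k_BT/m$, the number of flips per unit time is
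\begin{equation}\label{flux}
\frac{n(0)}{2B'^3}\,\frac{3\hbar\langle\dot B^2\rangle}{\mu}=9\frac{\hbar}{m}\,n(0)\,\ell .
\end{equation}
Since the flux is weighted with $v^2$, a flipped atom carries on average $\frac52k_BT$. For the bare QMT with $\epsilon\ll1$ the loss rate per atom becomes
\begin{equation}\label{chi}
\Gamma_{\rm M}=\chi\frac{\hbar}{m}\left(\frac{2\mu B'}{k_BT}\right)^2,\qquad \chi=\frac{9}{16\pi}=0.179 .
\end{equation}
The scaling is that of Ref.~\cite{petrich1995}. The coefficient agrees with the value $\chi=0.17(2)$ measured for \He~\cite{bouton2015}.

Next we count the atoms that the beam holds at the onset. We call an atom bound if its energy is negative, in which case it can neither leave the beam nor reach the zero. From $e^{-t}\geq1-t$ and $t^2/(1+t^2)\leq|t|/2$ it follows that
\begin{equation}
\frac{U-U_{\rm min}}{k_BT}\leq\frac{2u\rho^2}{w_0^2}+\frac{|y|}{\ell_1},\qquad \frac{1}{\ell_1}=\frac1\ell+\frac{u}{2y_R}.
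\end{equation}
At the onset $U_{\rm min}=-qk_BT$, so the bound atoms are those within $qk_BT$ of the trap bottom. Replacing the potential by the right-hand side can only reduce their number $N_b$. Expanding the Bose distribution and integrating term by term, we find
\begin{equation}\label{Nb}
N_b\geq\frac{\pi w_0^2\ell_1}{u\Lambda^3}\,\Sigma(q),\qquad \Sigma(q)=\sum_{j\geq1}\frac{I_{7/2}(jq)}{j^{7/2}},
\end{equation}
where $I_p(t)=\Gamma(p)^{-1}\int_0^t t'^{\,p-1}e^{-t'}{\rm d}t'$. Eliminating the waist in favor of the power gives
\begin{equation}\label{power}
P\leq\frac{\pi\hbar^2}{mC}\,\frac{u^2}{\Sigma(q)}\,\frac{\Lambda}{\ell_1}\,N_b ,
\end{equation}
with $\pi\hbar^2/mC=2.8$~$\mu$W for \He. For negligible gravity and diffraction, $\Lambda/\ell_1=(4\pi D/N_Q)^{1/3}$ and $u\approx\ln(1/D)$. The right-hand side is then independent of temperature, gradient and waist. A low power therefore calls for a reservoir that is both large and not far from degeneracy.

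We also need upper bounds on how much the beam disturbs the reservoir. They follow from the integrals $V_j=\int(\varphi^j-\varphi_Q^j)\,{\rm d}^3r$ for $u\leq u_c$. The transverse integral of $\varphi^j/\varphi_Q^j-1$ equals $\frac{\pi}{2}w(y)^2J(juw_0^2/w(y)^2)$, where
\begin{equation}
J(t)=\int_0^t\frac{e^{t'}-1}{t'}{\rm d}t'={\rm Ei}(t)-\ln t-0.5772\ldots
\end{equation}
Because $J(t)/t$ increases, this integral is largest at the focus. The ratio $tJ(t)/(e^t-1)$ has its maximum of 1.32 near $t=3.7$, and so lies below $4/3$. Hence $J'/J\geq3/4$ and
\begin{equation}
J(ju)\leq\varphi_0^{3j/4}J(ju_c)\leq\varphi_0^{3j/4}\,\frac{4e^{ju_c}}{3ju_c}.
\end{equation}
In the axial integral we substitute $t=j(\sqrt{y^2+z_0^2}-z_0)/\ell$, integrate by parts and apply the Cauchy-Schwarz inequality:
\begin{equation}
\int e^{-t}{\rm d}y=\frac{2\ell}{j}\int_0^\infty e^{-t}\sqrt{t\left(t+\frac{2jz_0}{\ell}\right)}\,{\rm d}t\leq\frac2j\sqrt{\ell^2+2jz_0\ell}.
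\end{equation}
Together these give
\begin{equation}\label{Vj}
V_j\leq\bar V_j=\frac{4\pi w_0^2}{3j^2}\,G_j\,\varphi_0^{3j/4},\qquad G_j=\frac{\sqrt{\ell^2+2jz_0\ell}}{u_c}.
\end{equation}
Note that $j^{3/2}\bar V_j$ decreases with $j$. With the inequality between arithmetic and geometric means we obtain, for $p=1,2,3$,
\begin{equation}\label{moments}
\Lambda^{3p}\int(n^p-n_Q^p)\,{\rm d}^3r=\sum_{j_1,\ldots,j_p}\frac{V_{j_1+\cdots+j_p}}{(j_1\cdots j_p)^{3/2}}\leq c_p\bar V_p .
\end{equation}
Here $c_p=\zeta(\frac32+\frac{3}{2p})^p$, that is $c_1=1.202$, $c_2=2.132$ and $c_3=4.451$. The case $p=1$ bounds the excess atom number $N_x=N-N_Q$. The other two bound the additional two- and three-body loss.

Finally we relate $q$ to the entropy per atom $s=S/N$. The entropy density is $\Lambda^{-3}(\frac52g_{5/2}-g_{3/2}\ln\varphi)$. At fixed $T$ its derivative with respect to $n$ is $\frac32g_{3/2}/g_{1/2}-\ln\varphi$, which lies between 0 and $\frac32+q+U_Q/k_BT$. Along the beam the excess atoms fall off faster than $e^{-U_Q/k_BT}$, and $U_Q$ is convex, so their mean $U_Q/k_BT$ is at most $h+1$. For $h\leq1/2$ this gives $0\leq S-S_Q\leq(q+3)N_x$. In terms of $f=N_x/N$,
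\begin{equation}\label{entropy}
(1-f)\left(q+\frac{11}{2}\right)\leq s\leq q+\frac{11}{2}-\frac52f .
\end{equation}

\section{Model and cooling scheme}\label{model}

We assume that the gas is in thermal equilibrium at all times. During RF evaporation it has a Boltzmann distribution truncated at $\eta k_BT$, and atoms that are scattered above this energy are removed \cite{luiten1996}. Afterwards it is an ideal Bose gas in the potential of Sect.~\ref{HT}.

The scattering length $a=7.51$~nm \cite{moal2006} gives a cross section $\sigma_0=8\pi a^2=1.42\times10^{-15}$~m$^2$. For the evaporation rate we use only $\sigma=7\times10^{-16}$~m$^2$, as an allowance for the energy dependence of the cross section and for imperfect removal of hot atoms. Inelastic loss is described by $\dot n=-L_2n^2-L_3n^3$, with $L_2=3\times10^{-14}$~cm$^3$/s and $L_3=1\times10^{-26}$~cm$^6$/s. Both are above the measured central values \cite{tychkov2006,borbely2012}. In the beam we bound this loss with Eq.~\ref{moments}. In the reservoir it turns out to be less than 9\% of the Majorana loss, and it removes atoms with a mean energy of $3k_BT$ (two-body) or $\frac52k_BT$ (three-body). We include it by raising $\Gamma_{\rm M}$ by 10\%. Background collisions are included by discarding 10\% of the atoms at the outset. For a lifetime of 20~s \cite{flores2015} this covers a sequence of 2.1~s.

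We start with $6\times10^8$ atoms at 750~$\mu$K in a QMT with $B'=120$~G/cm, the gradient used in Ref.~\cite{flores2015}. The phase-space density is $1.5\times10^{-5}$. Such a sample is obtained with gray molasses, an upgrade already suggested in Ref.~\cite{flores2015}. Bouton \textit{et al.}~\cite{bouton2015} measured $6.1\times10^8$ atoms at 230~$\mu$K in a QMT with $B'=22.5$~G/cm (45~G/cm along the coil axis). Adiabatic compression to 120~G/cm would bring that cloud to 700~$\mu$K.

The sequence has three stages. First, RF evaporation is applied at constant gradient and $\eta=8$, with the frequency falling from 125~MHz to 12.9~MHz. Second, the RF is switched off and the gradient is lowered in 60~ms, such that $1/T$ increases linearly until $T=6$~$\mu$K. Third, a beam with $w_0=16$~$\mu$m ($y_R=517$~$\mu$m) and $z_0=50$~$\mu$m is ramped up in 0.4~s. Its power is chosen such that $\varphi_0$ rises linearly to 1, while the gradient is adjusted to hold $T$ at 6~$\mu$K. The sequence thus ends at the onset of BEC, and the question is how much power that takes.

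\section{Results}\label{results}

\subsection{Evaporative cooling in the QMT}\label{RF}

Gravity is negligible in this stage ($\epsilon=0.003$). We write $I_p=I_p(\eta)$ and measure energies in units of $k_BT$. For a linear potential, the results of Ref.~\cite{luiten1996} for the atom number, the mean energy, the evaporation rate and the energy of an evaporated atom read
\begin{align}
N&=4\pi\ell^3n_0I_{9/2}, & \bar e&=\frac92\frac{I_{11/2}}{I_{9/2}},\nonumber\\
\Gamma_{\rm ev}&=n_0\sigma\bar v\,e^{-\eta}\frac{v_{\rm ev}}{I_{9/2}}, & e_{\rm ev}&=\eta+1-\frac{I_{13/2}}{v_{\rm ev}}.
\end{align}
Here $n_0=D/\Lambda^3$, $\bar v=4\hbar/m\Lambda$ and $v_{\rm ev}=\eta I_{9/2}-\frac{11}{2}I_{11/2}$. Truncating the velocity average in Eq.~\ref{flux} multiplies the rate in Eq.~\ref{chi} by $I_{5/2}/I_{9/2}$, and a flipped atom carries $e_{\rm M}=\frac52I_{7/2}/I_{5/2}$. Lowering the RF frequency in proportion to $T$ also spills a fraction $\xi\,|{\rm d}\ln T|$ of the atoms at energy $\eta$, with $\xi=\eta^{9/2}e^{-\eta}/[\Gamma(9/2)I_{9/2}]$. The balance of atoms and energy is therefore
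\begin{align}
\dot N/N&=-\Gamma_{\rm ev}-\Gamma_{\rm M}+\xi\,\dot T/T,\\
[\bar e-\xi(\eta-\bar e)]\,\dot T/T&=-(e_{\rm ev}-\bar e)\Gamma_{\rm ev}+(\bar e-e_{\rm M})\Gamma_{\rm M}.
\end{align}

For $\eta=8$ the values of $I_{5/2},\ldots,I_{13/2}$ are 0.99316, 0.97488, 0.93312, 0.85887 and 0.75087. This gives $\bar e=4.1419$, $e_{\rm ev}=8.7261$, $e_{\rm M}=2.4540$, $\xi=0.3581$ and $\Gamma_{\rm ev}=9.855\times10^{-4}n_0\sigma\bar v$. The spin-flips, including the extra 10\%, enter only through
\begin{equation}\label{ratio}
R=\frac{\Gamma_{\rm M}}{\Gamma_{\rm ev}}=2494\,\frac{\Lambda\ell}{N\sigma}\propto\frac{\sqrt{T/m}}{N\sigma B'} .
\end{equation}
Although $\Gamma_{\rm M}$ grows with the gradient, $R$ falls with it, and the mass enters only as $m^{-1/2}$. This is why we evaporate at the highest gradient.

With ${\rm d}\theta=\Gamma_{\rm ev}{\rm d}t$ and $X=\int_0^\theta R\,{\rm d}\theta'$, the balance equations integrate to
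\begin{align}
\ln(T/T_i)&=-1.6606\,\theta+0.6115\,X,\label{solT}\\
\ln(N/N_i)&=-1.5946\,\theta-0.7811\,X,\label{solN}\\
\ln(R/R_i)&=0.7643\,\theta+1.0868\,X,\label{solR}
\end{align}
where the last line uses $R\propto\sqrt T/N$. Differentiating Eq.~\ref{solR} gives a linear equation for $1/R$, with the solution
\begin{equation}
1/R+1.4219=(1/R_i+1.4219)\,e^{-0.7643\,\theta}.
\end{equation}

After the background deduction and the initial truncation we have $N_i=5.04\times10^8$, $\ell=465$~$\mu$m and $\Lambda=31.9$~nm. Hence $\Gamma_{\rm ev}=0.586$~s$^{-1}$ and $R_i=0.1048$. We stop at $\theta=1.5$, where $R=0.485$ and $X=0.355$. Then $N=3.49\times10^7$, $T=77.2$~$\mu$K and $n_0=2.7\times10^{13}$~cm$^{-3}$. Since $\Gamma_{\rm ev}\propto NT^{-5/2}$, we have ${\rm d}\ln\Gamma_{\rm ev}/{\rm d}\theta=2.557-2.310R\geq1.43$. The stage therefore lasts less than $1/(1.43\times0.586)$~s~$=1.2$~s.

Once the RF is off the distribution fills up at constant energy, which lowers $T$ by a factor $\bar e/4.5$. The first stage ends with
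\begin{equation}\label{state1}
N_1=3.49\times10^7,\quad T_1=71.0~\mu{\rm K},\quad D_1=0.036,
\end{equation}
corresponding to $q_1=3.323$, $s_1=8.823$ and $\ell/\Lambda=425.6$.

We can now check the inelastic loss in the reservoir. Relative to the spin-flips, two-body loss scales as $N/\ell$ and three-body loss as $N^2/\ell^4$. During the evaporation the first ratio decreases from 0.031 and the second increases to 0.056. In the state of Eq.~\ref{state1} their sum is 0.088, and both decrease when the trap is opened.

\subsection{Decompression and loading of the beam}\label{loading}

In the last two stages, changes of gradient and power conserve $S$, while the loss of an atom with energy $E$ lowers $S$ by $q+E/k_BT$. We assume for the moment that
\begin{equation}\label{bootstrap}
q\leq5.4,\qquad f\leq0.08,\qquad h\leq1/2,
\end{equation}
which is true at the start. We will derive strictly stronger bounds, so by continuity Eq.~\ref{bootstrap} holds until the end.

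We first show that the reservoir cannot shrink relative to $\Lambda$. None of the loss processes removes atoms with a mean energy above $3k_BT$. For the inelastic loss in the beam this follows from the bound $h+1$ on $U_Q/k_BT$ used for Eq.~\ref{entropy}. Eqs.~\ref{entropy} and \ref{bootstrap} give $s\geq q+4.6$. Each lost atom thus carries less entropy than $s-1$, so $Ne^s$ cannot decrease. The right-hand side of Eq.~\ref{entropy}, together with $(1-f)e^{5f/2}\geq1$, then yields
\begin{equation}\label{monotone}
N_Qe^q\geq Ne^{s-11/2}\geq N_1e^{q_1}.
\end{equation}
In particular $q\geq q_1$. Inserting Eq.~\ref{monotone} in Eqs.~\ref{reservoir} and \ref{flux}, we find
\begin{equation}
\Gamma_{\rm M}\leq1.1\times\frac{9\hbar}{4\pi m(425.6\Lambda)^2}=1.1\times0.0824\,\frac{T}{\mu{\rm K}}~{\rm s}^{-1}.
\end{equation}
The integral $\int T{\rm d}t$ is 0.972~$\mu$K\,s for the decompression and 2.4~$\mu$K\,s for the loading. Hence
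\begin{equation}\label{intM}
\int\Gamma_{\rm M}\,{\rm d}t\leq0.306 .
\end{equation}

During the loading $\Lambda=0.3562$~$\mu$m and $\epsilon=\ell/1270$~$\mu$m. Eq.~\ref{reservoir}, combined with Eq.~\ref{monotone} and $N_Q\leq N_1$, confines $\ell$ to
\begin{equation}\label{ellrange}
150~\mu{\rm m}\leq\ell\leq151.6\,e^{(q-q_1)/3}~\mu{\rm m}\leq304~\mu{\rm m}.
\end{equation}
The gradient therefore lies between 1.4 and 3.0~G/cm, and $h\leq0.30$. To bound $G_j$ we insert the middle expression of Eq.~\ref{ellrange} and use $u_c\geq q$. The result is log-convex in $q$, so it is largest at $q=q_1$ or $q=5.4$. This gives $G_1\leq65$~$\mu$m, $G_2\leq73$~$\mu$m and $G_3\leq80$~$\mu$m.

We have $4\pi w_0^2/3\Lambda^3=2.372\times10^4$~$\mu$m$^{-1}$, $L_2/\Lambda^3=0.664$~s$^{-1}$ and $L_3/\Lambda^6=4.89$~s$^{-1}$. With $\Gamma_x$ the additional inelastic loss rate per atom, Eq.~\ref{moments} gives
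\begin{align}
N_x&\leq1.86\times10^6,\\
N\Gamma_x&\leq\left(6.2\times10^5\varphi_0^{3/2}+4.6\times10^6\varphi_0^{9/4}\right){\rm s}^{-1}.
\end{align}
The ramp starts from $\varphi_0<0.037$, so the time averages of $\varphi_0^{3/2}$ and $\varphi_0^{9/4}$ are below 0.42 and 0.32. At most $7\times10^5$ atoms are therefore lost from the beam in 0.4~s, and
\begin{equation}
N\geq N_1e^{-0.306}-7\times10^5=2.5\times10^7,\qquad f\leq0.0744 .
\end{equation}

A flipped atom carries the entropy $q+\frac52$, which by Eq.~\ref{entropy} is at least $s-3$. An atom lost from the beam carries a non-negative entropy. Thus $\dot s\leq3\Gamma_{\rm M}+s\Gamma_x$, and
\begin{equation}
s\leq(8.823+3\times0.306)\exp\left(\frac{7\times10^5}{2.5\times10^7}\right)<10.02 .
\end{equation}
The left-hand side of Eq.~\ref{entropy} now gives
\begin{equation}\label{qmax}
q\leq\frac{10.02}{1-0.0744}-\frac{11}{2}<5.33 .
\end{equation}
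All three bounds of Eq.~\ref{bootstrap} are strictly improved, which closes the argument.

\subsection{Onset of BEC}\label{onset}

The depth of the beam never exceeds $u_c=q+h\leq5.63$. At 6~$\mu$K one unit of $u$ costs $\pi w_0^2k_BT/2C=17.72$~mW, so that throughout the sequence
\begin{equation}\label{mainP}
P\leq0.10~{\rm W}.
\end{equation}

For the number of bound atoms we use Eq.~\ref{Nb} with $3.32\leq q\leq5.33$. The function $\Sigma$ is concave for $q\geq5/2$, with $\Sigma(3.32)=0.65$ and $\Sigma(5.33)=0.972$. The inequality $\Sigma(q)\geq0.172\,(q+0.30)$ holds at both ends of the interval, and hence on all of it. It follows that $\Sigma/u\geq0.172$. With $\ell\geq150$~$\mu$m and $u\leq5.63$ we also have $\ell_1\geq82.5$~$\mu$m. Since $\pi w_0^2/\Lambda^3=1.779\times10^4$~$\mu$m$^{-1}$, we arrive at
\begin{equation}\label{mainN}
N_b\geq2.5\times10^5 .
\end{equation}

Eqs.~\ref{mainP} and \ref{mainN} are our main result. The three stages together take less than 1.7~s, which is within the allowance for background loss. At the onset the trap holds at least $2.5\times10^7$ atoms in total, but only the bound ones are counted in Eq.~\ref{mainN}.

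A smaller waist only lowers the right-hand side of Eq.~\ref{Vj}, so Eq.~\ref{qmax} remains valid. Table~\ref{comparison} lists the resulting bounds for three waists, next to the experiments. Compared with Ref.~\cite{flores2015} the power is 28 times lower, with more atoms in the beam. Per Watt, the bound of Eq.~\ref{mainN} is almost six times the best measured value in the table. The absolute atom numbers of the crossed beam experiments are not reached.

\begin{table}
\centering
\caption{Highest ODT power $P$ in the sequence and number of optically trapped \He~atoms at the onset of BEC. The first three rows are measurements. The last three are bounds within the model of Sect.~\ref{model}.}
\label{comparison}
\begin{tabular}{lccc}
\hline\noalign{\smallskip}
 & $P$ (W) & atoms & atoms per W\\
\noalign{\smallskip}\hline\noalign{\smallskip}
crossed beams \cite{bouton2015} & 26 & $2\times10^6$ & $8\times10^4$\\
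crossed beams \cite{abbas2021} & 7 & $3\times10^6$ & $4.3\times10^5$\\
single beam \cite{flores2015} & 2.8 & $2\times10^5$ & $7\times10^4$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
this work, $w_0=16$~$\mu$m & $\leq0.100$ & $\geq2.5\times10^5$ & $\geq2.5\times10^6$\\
this work, $w_0=12$~$\mu$m & $\leq0.057$ & $\geq1.0\times10^5$ & $\geq1.7\times10^6$\\
this work, $w_0=8$~$\mu$m & $\leq0.025$ & $\geq2.6\times10^4$ & $\geq1.0\times10^6$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

\subsection{Validity of the model}\label{validity}

The bounds above are consequences of the model. The remarks in this section are estimates of how well it describes a real gas, and are not proofs.

The most demanding assumption is the efficiency of the RF stage. Our solution has an overall $\gamma=-\Delta\ln D/\Delta\ln N=2.7$. Ref.~\cite{bouton2015} reports $\gamma=1.4$ to 1.6 for \He, at a five times lower gradient and with a ramp that ended near $\eta=5.5$. Eq.~\ref{ratio} and the higher $\eta$ both favor our parameters, but the state of Eq.~\ref{state1} has yet to be demonstrated. The evaporation flux in our solution stays below 23\% of the free effusion flux $n_0e^{-\eta}\bar vA/4$ through the RF surface, whose area is $A=8.67(\eta\ell)^2$. Transport to this surface should therefore not be the main limit.

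The second assumption is thermal equilibrium. During the decompression $|\dot T/T|$ is about 2\% of the orbital rate $\sqrt{k_BT/m}/\ell$, so this stage is adiabatic. During the loading, $n_0\sigma_0\bar v=5.6\times10^3e^{-q}$~s$^{-1}$ at the center of the reservoir. This is at least 150~s$^{-1}$ at the start and at least 27~s$^{-1}$ at the end. The ramp thus lasts a few tens of central collision times, while Ref.~\cite{comparat2006} estimates roughly ten for filling a dimple to our density contrast. The margin is moderate, and any lag would have to be made up with a deeper beam.

Flipped atoms are assumed to leave without further collisions. One third of them end up in $m=-1$ and can remove one trapped atom by Penning ionization, which raises the loss by at most a third. In the RF stage only the ratio $\Gamma_{\rm M}/\sigma$ matters, and we have already doubled it. In the later stages this effect could raise the power by about 10\%.

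At the onset the mean field at the focus is $4\zeta(3/2)(a/\Lambda)k_BT=0.22\,k_BT$, and the zero-point energy is about $0.04\,k_BT$. Together they add about 5\% to the power. The photon scattering rate, scaled from Ref.~\cite{flores2015}, is below 0.04~s$^{-1}$ and can be ignored. A field drift of 3~mG, the reproducibility reported in Ref.~\cite{flores2015}, moves the zero by at most about 20~$\mu$m, which is well below $z_0$.

\section{Conclusions}\label{conclusions}

We have given a cooling sequence that, in the quasi-equilibrium model, takes metastable helium to the onset of BEC with a quadrupole trap and a single beam of at most 0.1~W. At least $2.5\times10^5$ atoms are then bound in the beam. The power is 28 times below the lowest value used so far in an optical or hybrid trap, and the gradient never has to be tuned to the levitation value. The gain has two origins. With the Majorana coefficient $\chi=9/16\pi$, a large laser-cooled sample in a steep quadrupole can be evaporated to a phase-space density of a few percent. From such a reservoir a dimple less than $6k_BT$ deep completes the condensation.

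We have not analyzed the release of the reservoir or the growth of a pure condensate, and we make no claim about its size. The natural first test of the scheme is the RF stage alone, for which Eqs.~\ref{solT}--\ref{solR} give the atom number and temperature along the whole ramp.

\end{document}
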